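# On the invariant manifolds of the linearized equation as a test of integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habibullin, Khakimova and Poptsova construct a Lax pair for an evolution equation from its linearization and an invariant manifold of the linearization. Their method has been applied to equations already known to be integrable. We prove a converse for all scalar equations $u_t=F(x,t,u,\dots,u_k)$, $k\ge2$. Either all invariant manifolds of the linearized equation, linear or nonlinear, lie in one linear manifold of finite order, or the equation satisfies all canonical integrability conditions and has a formal recursion operator. In the second case potentials of conservation laws are allowed as nonlocal variables. No spectral parameter is assumed, and the result holds for nonlocal symmetries in arbitrary finite-dimensional coverings. An example shows that the potentials cannot be omitted in general. For a large class of KdV type equations they can, and the classical local conditions follow.

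## 1. Introduction

This article asks what a Lax pair of the kind introduced in [1] tells us about the equation that admits it. We consider an arbitrary evolutionary PDE

$$u_t=F(x,t,u,u_1,\dots,u_k),\qquad k\ge2,\quad F_k\neq0, \tag{1.1}$$

where $u_i=\partial^iu/\partial x^i$ and $F_i=\partial F/\partial u_i$. Let $D$ and $D_t$ be the total derivatives in $x$ and $t$. The first member of the pair is the linearization

$$v_t=F_*v,\qquad F_*=\sum_{i=0}^kF_iD^i. \tag{1.2}$$

The second is an ordinary differential equation

$$v_m=G(x,t,v,v_1,\dots,v_{m-1};u,u_1,\dots) \tag{1.3}$$

compatible with (1.2) identically in $u,u_1,\dots$. It is called an invariant manifold of the linearized equation, or a generalized invariant manifold. In [1] the function $G$ is linear in $v,\dots,v_{m-1}$. Nonlinear $G$ were used in [2].

For the KdV equation $u_t=u_3+uu_1$ the manifold found in [1] is

$$v_3=\frac{u_2}{u_1}v_2-\Big(\frac23u+\lambda\Big)v_1+\Big(\Big(\frac23u+\lambda\Big)\frac{u_2}{u_1}-u_1\Big)v. \tag{1.4}$$

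The presence of a parameter does not by itself indicate integrability. Every equation (1.1) free of $x$ and $t$ has the invariant manifolds $v_1=v\,D\log(u_1+\lambda F)$. All of these lie in one linear manifold, with solutions $u_1$ and $F$. The family (1.4) is different. It has formal solutions $e^{\kappa x}(1+O(\kappa^{-1}))$ with $\kappa^2=-\lambda$, and no operator independent of $\lambda$ annihilates them. We show that this difference forces the integrability conditions.

All functions below are meromorphic and depend on finitely many variables. The variables $x,t,u,u_1,\dots$ range over a fixed product of discs, which may be shrunk finitely many times in each argument. Let $K$ be the field of such *local* functions.

A *covering* [14] is obtained by adding finitely many variables $z=(z_1,\dots,z_m)$ with compatible equations $Dz=P$, $D_tz=Q$. A *nonlocal symmetry* (a shadow, in the terminology of [14]) is a solution of (1.2) in a covering. Each manifold (1.3) gives one, namely $v$ itself, in the covering with $z=(v,\dots,v_{m-1})$.

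We call a family of nonlocal symmetries $v_\alpha$, each in its own covering, *degenerate* if some nonzero operator $L\in K[D]$ annihilates all of them. The following families are nondegenerate:

- the family (1.4);
- any family of manifolds (1.3) of unbounded order;
- a single nonlinear manifold that lies in no linear one.

We recall the canonical densities [15, 16]. Substitute into (1.2) the formal solution

$$\psi=\exp\Big(\lambda^kt+\sum_{i\ge-1}w_i\lambda^{-i}\Big),\qquad \rho_i=Dw_i. \tag{1.5}$$

This gives $\rho_{-1}=F_k^{-1/k}$. Each further $\rho_i$ is a polynomial in $\rho_{-1}^{\pm1}$, the $F_l$, the functions $D_tw_l$ with $l\le i-k+1$, and their $x$-derivatives. The classical integrability conditions require every $\rho_i$ to be a local conserved density.

As in [12], we allow potentials of conservation laws. A *potential extension* $\mathcal K$ is a covering built from $K$ in finitely many steps. Each step adds potentials of finitely many conserved densities that are linearly independent, over functions of $t$, modulo total derivatives. The densities may depend on $t$ and on earlier potentials.

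**Theorem.** *Suppose that (1.1) has a nondegenerate family of nonlocal symmetries. Let $j\ge-1$, and let $w_{-1},\dots,w_{j-1}$ belong to a potential extension $\mathcal K$. Then*

$$D_t^p\rho_j+c_{p-1}(t)D_t^{p-1}\rho_j+\dots+c_0(t)\rho_j\in D\mathcal K \tag{1.6}$$

*for some $p\ge0$ and some functions $c_r(t)$, and $w_j$ can be found in a potential extension of $\mathcal K$. Hence (1.1) has a formal recursion operator*

$$R=\rho_{-1}^{-1}D+r_0+r_1D^{-1}+\cdots,\qquad D_t(R)=[F_*,R],$$

*each of whose coefficients lies in a potential extension.*

**Corollary.** *If (1.6) fails for some $j$, then one linear invariant manifold $L_0v=0$, $L_0\in K[D]$, contains all nonlocal symmetries and all manifolds (1.3). In particular the orders of these manifolds are bounded, and every pair (1.2), (1.3) with a parameter is degenerate.*

The method of [1] was developed in [2–5], and bounds for the order of the manifolds were discussed in [6]. Its versions for hyperbolic and semi-discrete equations are treated in [7–9]. These works construct manifolds, Lax pairs and recursion operators for particular integrable equations, and [5] conjectures that suitable manifolds exist for every integrable equation. To our knowledge the opposite implication has not been established.

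The closest results belong to the symmetry approach. Local symmetries of arbitrarily high order imply the canonical conditions [10, 11]. Symmetries depending on potentials were brought into this approach by Svinolupov and Sokolov [12]; see also [13]. The classical argument uses the high order of the Fréchet derivative of a symmetry. It does not apply here, since for (1.4) the Fréchet derivative of $v$ has negative order for every $\lambda$.

We obtain operators of high order from another source. If (1.6) fails, the Hessians of the densities $D_t^r\rho_j$ have unbounded order. A nondegenerate family must preserve these Hessians up to terms of bounded order, and this leads to a contradiction.

The article is arranged as follows. In §2 we define Fréchet derivatives in coverings. In §§3, 4 we study an equation for which (1.6) fails. The Theorem is proved in §5. In §6 we derive the local conditions for KdV type equations and give two examples. The main computation is placed in the Appendix.

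## 2. Fréchet derivatives in coverings

We use formal series $B=\sum_{i\le n}b_iD^i$. The adjoint is $B^\dagger$, the differential part is $B_+$, and $B_-=B-B_+$. The coefficient of $D^{-1}$ is $\operatorname{res}B$. The notation $O(D^l)$ means a series of order at most $l$.

### 2.1. Symbols

By a *module* we mean a vector space over a field of functions on which $D$ and $D_t$ act, commute and obey the Leibniz rule. Let $e$ be an element with $D_te=Ce$, where $C$ is a differential operator. Assume that no nonzero differential operator annihilates $e$.

We say that $\mu$ *depends on* $e$ if $a\mu=be$ for differential operators $a\ne0$ and $b$. The series $[\mu]=a^{-1}b$ is the *symbol* of $\mu$.

Any two nonzero differential operators have a nonzero common left multiple. Therefore the symbol is well defined and additive, and for $a\neq0$ the element $\mu$ depends on $e$ if and only if $a\mu$ does. The dependent elements form a submodule, and

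$$[a\mu]=a[\mu],\qquad [D_t\mu]=D_t([\mu])+[\mu]C. \tag{2.1}$$

The second formula follows by applying $D_t$ to $a\mu=be$. The elements with zero symbol are the *torsion* elements, that is, those annihilated by a nonzero differential operator.

### 2.2. Potential extensions

Let $\Omega(\mathcal K)$ be the module of 1-forms spanned by the differentials of the $u_i$ and of the nonlocal variables. We treat $x,t$ as parameters, so $d$ commutes with $D$ and $D_t$.

Suppose that $\Omega(\mathcal K)$ has a basis $\omega,D\omega,D^2\omega,\dots$. For $\mathcal K=K$ one takes $\omega=du$. Then $df=f'\omega$, and we call the differential operator $f'$ the Fréchet derivative of $f$. Write $D_t\omega=A\omega$. From $du=u'\omega$ we get

$$D_t(u')+u'A=F_*u', \tag{2.2}$$

so $A$ has order $k$ and leading coefficient $F_k$.

Define the variational derivative by $\mathsf Ef=f'^\dagger(1)$. Thus $f'=\mathsf Ef+D\circ b$ for a differential operator $b$. The usual properties hold.

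(a) $Df=0$ if and only if $f$ is a function of $t$.

(b) $\mathsf Ef=0$ if and only if, locally, $f\in D\mathcal K$.

(c) $\mathsf E(D_tf)=(D_t+A^\dagger)\mathsf Ef$.

(d) Elements $\gamma_a\in\mathcal K$ are linearly dependent over functions of $t$ if and only if the series $D^{-1}\gamma_a$ are linearly dependent over some extension of $\mathcal K$, with coefficients on the left.

Indeed, $Df=0$ gives $f'=0$, which proves (a). If $\mathsf Ef=0$, then $df=D\beta$ for a form $\beta$, and so $D(d\beta)=0$. The operator $D$ is injective on 2-forms, as one sees from the highest term $D^i\omega\wedge D^l\omega$. Hence $\beta=d\sigma$ locally, and $f-D\sigma$ depends only on $x,t$. This proves (b). Property (c) follows from $(D_tf)'=D_t(f')+f'A$. Both conditions in (d) say that the Wronskian of the $\gamma_a$ vanishes, because $D^{-1}\gamma=\sum_l(-1)^lD^l(\gamma)D^{-1-l}$.

Now add potentials $w^a$ of independent conserved densities $\rho^a$. Every form of the new field depends on $\omega$, and

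$$[dw^a]_-=D^{-1}\mathsf E\rho^a.$$

By (b) and (d) the symbol map is injective. Its image is a finitely generated left module of fractions $a^{-1}b$. Multiplying on the right by a common denominator turns it into a left ideal of the ring of differential operators, and such an ideal is principal. Induction on the number of steps gives the following statement.

**Proposition 1.** *For every potential extension $\mathcal K$, the module $\Omega(\mathcal K)$ has a basis $\omega,D\omega,D^2\omega,\dots$.*

Bases of this kind are familiar in control theory [17]. From now on $\mathcal K$, $\omega$ and $A$ are fixed.

### 2.3. Arbitrary coverings

Let $\tilde{\mathcal K}$ be a covering of $\mathcal K$, with $Dz=P$ and $D_tz=Q$. The quotient $\Omega(\tilde{\mathcal K})/\tilde{\mathcal K}[D]\omega$ is finite-dimensional, so every form depends on $\omega$. Put $f'=[df]$. This series obeys the Leibniz rule and does not change when the covering is enlarged. By (2.1),

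$$(Df)'=D\circ f',\qquad (D_tf)'=D_t(f')+f'A.$$

To describe $f'_-$, enlarge the covering by the entries of a matrix $\Phi$ with $D\Phi=P_z\Phi$ and $D_t\Phi=Q_z\Phi$. The derivations $\partial_b=\sum_a\Phi_{ab}\,\partial/\partial z_a$, applied to $\tilde{\mathcal K}$, vanish on $\mathcal K$ and commute with $D$ and $D_t$.

Let $\vartheta=\Phi^{-1}dz$. Both $D\vartheta_b$ and $D_t\vartheta_b$ are combinations of the forms $D^i\omega$. The first fact gives $[\vartheta_b]_-=D^{-1}g_b$ for some functions $g_b$. The second gives $D_tg_b+A^\dagger g_b=0$. Since $df\equiv\sum_b(\partial_bf)\vartheta_b$ modulo the $D^i\omega$, we obtain

$$f'_-=\sum_b(\partial_bf)D^{-1}g_b,\qquad D_tg_b+A^\dagger g_b=0. \tag{2.3}$$

The $g_b$ play the part of Marvan's characteristic element [18].

We call the expressions $B\omega$, with $B$ a formal series, *formal forms*. They make up a module with $D_t(B\omega)=(D_t(B)+BA)\omega$, on which every nonzero differential operator acts bijectively. We send a form $\beta$ to $[\beta]\omega$ and denote the image again by $\Omega(\tilde{\mathcal K})$.

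For $\rho\in\mathcal K$ put

$$\gamma_r=\mathsf E(D_t^r\rho),\qquad \xi_r=D^{-1}\gamma_r\,\omega. \tag{2.4}$$

Then $D_t\xi_r\equiv\xi_{r+1}$ modulo $\Omega(\mathcal K)$.

**Proposition 2.** *Suppose that in some covering $\xi_0\in\Omega(\tilde{\mathcal K})$ or $\xi_1\in\tilde{\mathcal K}\xi_0+\Omega(\tilde{\mathcal K})$. Then the $\gamma_r$ are linearly dependent over functions of $t$. In particular this is so if $\rho=Dw$ with $w\in\tilde{\mathcal K}$.*

*Proof.* In both cases the space $\tilde{\mathcal K}\xi_0+\Omega(\tilde{\mathcal K})$ is $D_t$-invariant, so it contains all $\xi_r$. It is finite-dimensional modulo $\tilde{\mathcal K}[D]\omega$, and (d) applies. If $\rho=Dw$, then $\xi_0\equiv dw$ modulo $\Omega(\mathcal K)$. ∎

## 3. The canonical densities and their Hessians

Let $w_{-1},\dots,w_{j-1}\in\mathcal K$. Then $\rho_{-1},\dots,\rho_j\in\mathcal K$. We use the notation (2.4) with $\rho=\rho_j$, and call the differential operators $H_r=\gamma_r'$ the Hessians.

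### 3.1. Variation of the formal solution

We need series in $D$ whose coefficients lie in a module. They are multiplied by scalar series according to the Leibniz rule. Put

$$\delta B=D_t(B)-[A,B].$$

Since $k\ge2$, for $B=bD^n+\cdots$ we have

$$\delta B=-\big(kF_k\,Db-n(DF_k)\,b\big)D^{n+k-1}+\cdots. \tag{3.1}$$

Therefore, if the coefficients of $B$ are formal forms, then

$$\delta B=O(D^l)\quad\Longrightarrow\quad B=O(D^{l-k+1}). \tag{3.2}$$

Let $dA$ be obtained by applying $d$ to the coefficients of $A$. By (3.1), the equation

$$\delta Y=dA \tag{3.3}$$

has a unique solution whose coefficients are formal forms. It has the shape $Y=\sum_{i\ge-1}y_iD^{-i}$.

**Proposition 3.** *We have $y_i\in\Omega(\mathcal K)$ for $i<j$, and $y_j\equiv\rho_{-1}^{\,j}\xi_0$ modulo $\Omega(\mathcal K)$.*

*Proof.* Adjoin the $w_i$ with $i\ge j$, and all their $t$-derivatives, as new variables with $Dw_i=\rho_i$. By induction on $i$ every form still depends on $\omega$, so we may pass to formal forms.

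A series $B=bD^n+\cdots$ over $\mathcal K$ acts on $\psi$ by

$$B\psi=b\rho_{-1}^n\lambda^n(1+b_1\lambda^{-1}+b_2\lambda^{-2}+\cdots)\psi.$$

Here $b_l$ involves only the coefficients of $B$, the densities $\rho_{-1},\dots,\rho_{l-1}$ and their $x$-derivatives. Thus $b_l\in\mathcal K$ for $l\le j+1$.

By (2.2), $\chi=(u')^{-1}\psi$ satisfies $\chi_t=A\chi$. Define a series $\tilde Y$ by $\tilde Y\chi=d\chi$. Applying $d$ to $\chi_t=A\chi$ gives $(\delta\tilde Y-dA)\chi=0$. Hence $\tilde Y=Y$ by uniqueness.

The coefficient of $\lambda^{-i}$ in $d\chi/\chi$, for $i\le j$, is congruent to $dw_i$ modulo $\Omega(\mathcal K)$. So the equation $Y\chi=d\chi$ gives

$$\rho_{-1}^{-i}y_i+\sum_{l<i}a_{il}\,y_l\equiv dw_i,\qquad a_{il}\in\mathcal K,\quad i\le j.$$

It remains to note that $dw_i\in\Omega(\mathcal K)$ for $i<j$, and $dw_j=D^{-1}\rho_j'\omega\equiv\xi_0$. ∎

### 3.2. Growth of the Hessians

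By (b), the failure of (1.6) means that

$$\gamma_0,\gamma_1,\gamma_2,\dots\ \text{ are linearly independent over functions of }t. \tag{3.4}$$

**Proposition 4.** *If (3.4) holds, the orders of the $H_r$ are unbounded.*

*Proof.* Consider the module of sequences $f=(f_r)$ with entries in $\mathcal K$. Let $D$ act termwise, and let the time derivative be $\hat D_tf=(D_tf_r-f_{r+1})$. By (c), the sequence $\gamma=(\gamma_r)$ satisfies $\hat D_t\gamma=-A^\dagger\gamma$. By (3.4), no nonzero differential operator annihilates it.

Suppose the orders are bounded. Then $H=(H_r)=\sum_{i=0}^nh_iD^i$, where the $h_i$ are sequences. Write $A^\dagger=\sum a_lD^l$. The Fréchet derivative of the equation for $\gamma$ is

$$\hat D_t(H)+A^\dagger H+HA+\sum_l(D^l\gamma)\,a_l'=0. \tag{3.5}$$

For even $k$, the coefficient of $D^{i+k}$ in (3.5) expresses $2F_kh_i$ through $\gamma$, the $h_l$ with $l>i$, and their derivatives. For odd $k$, the coefficient of $D^{i+k-1}$ does the same for an operator $-kF_kD+\cdots$ of first order applied to $h_i$. By descending induction all $h_i$ depend on $\gamma$.

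Put $\Lambda=\sum_{i=0}^n(D^i\omega)[h_i]$. This is a series in $D$ with coefficients in $\Omega(\mathcal K)$. Applied to $\omega$, equation (3.5) reads

$$(\hat D_t+A^\dagger)\sum_ih_i\otimes D^i\omega+(dA^\dagger)\gamma=0.$$

Replace the sequences by their symbols, using (2.1) with $C=-A^\dagger$. The result is

$$D_t(\Lambda)-\Lambda A^\dagger+A^\dagger\Lambda+dA^\dagger=0.$$

Its adjoint is $\delta(-\Lambda^\dagger)=dA$. Hence $Y=-\Lambda^\dagger$ has all coefficients in $\Omega(\mathcal K)$. Proposition 3 now gives $\gamma_0=0$, contrary to (3.4). ∎

## 4. Bounds for the orders of Fréchet derivatives

In this section we assume (3.4) and put $\ell=j+k+1$. Given a covering $\tilde{\mathcal K}$ of $\mathcal K$, let $\Xi$ be the series $Y$ with its coefficients reduced modulo $\Omega(\tilde{\mathcal K})$. By (3.3) and Propositions 2 and 3,

$$\delta\Xi=0,\qquad \Xi=\rho_{-1}^{\,j}\xi_0D^{-j}+\cdots,\qquad \xi_0\ne0,\qquad D_t\xi_0\notin\tilde{\mathcal K}\xi_0. \tag{4.1}$$

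**Proposition 5.** *Let $R$ be a series of order $n\neq0$ over a covering. Assume that $j\ne0$ or that $\delta R=O(D^n)$. Then the relation $[\Xi,R]=O(D^{n-\ell})$ is impossible.*

*Proof.* We adapt Schur's argument on commuting series. Suppose the relation holds. After shrinking the domain, take $T=R^{1/n}$ and expand

$$\Xi=\sum_{i\ge j}\eta_iT^{-i}.$$

The coefficient $\eta_j$ is a nonzero multiple of $\xi_0$. If $i$ is the first index with $D\eta_i\ne0$, then $[\Xi,R]$ has order exactly $n-1-i$. Hence $D\eta_i=0$ for $i<j+k$. These $\eta_i$ commute with $A$, and $\delta$ raises orders by at most $k-1$. So $\delta\Xi=0$ gives

$$\sum_{i=j}^{j+k-1}\Big((D_t\eta_i)T^{-i}+\eta_i\,\delta(T^{-i})\Big)=O(D^{-j-1}). \tag{4.2}$$

Let $e$ be the order of $\delta T$. For $i\ne0$ the series $\delta(T^{-i})$ has order $e-1-i$.

If $e\le1$, the coefficient of $D^{-j}$ in (4.2) gives $D_t\eta_j\in\tilde{\mathcal K}\eta_j$. This contradicts (4.1).

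If $e>1$, then $\delta R$ has order greater than $n$, so $j\ne0$. The term $\eta_j\delta(T^{-j})$ then has higher order than all the other terms in (4.2), which is again impossible. ∎

**Proposition 6.** *The orders of $q'$ and $g'$ are bounded above by one constant, for all solutions of $D_tq=Aq$ and $D_tg+A^\dagger g=0$ in all coverings of $\mathcal K$.*

*Proof.* We first show that no series $R$ of order $n\ne0$ over a covering satisfies $\delta R=O(D^{n-\ell})$. For such an $R$, equation (3.3) gives

$$\delta\big(dR-[Y,R]\big)=d(\delta R)-[Y,\delta R]=O(D^{n-\ell}).$$

Here we used that $Y$ has order at most one. By (3.2), $dR-[Y,R]=O(D^{n-\ell})$. Reducing modulo $\Omega(\tilde{\mathcal K})$ gives $[\Xi,R]=O(D^{n-\ell})$, contrary to Proposition 5.

The Fréchet derivatives of the equations for $q$ and $g$ are

$$\delta(q')=O(D^{n_0}),\qquad D_t(g')+A^\dagger g'+g'A=O(D^{n_0}).$$

The number $n_0\ge0$ depends only on the coefficients of $A$. It follows that $q'$ has order less than $n_0+\ell$.

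Suppose $g'$ and $\tilde g'$ had different orders, both at least $n_0+\ell$. In the covering containing the variables of both, $R=(g')^{-1}\tilde g'$ would have order $n\neq0$ and satisfy $\delta R=O(D^{n-\ell})$. So at most one order $\ge n_0+\ell$ occurs among the $g'$. ∎

## 5. From invariant manifolds to integrability conditions

We now prove the Theorem. Let $v_\alpha$ be a nondegenerate family, and assume (3.4) for contradiction.

### 5.1. Lifting the family to the potential extension

Nondegeneracy survives shrinking the domain and allowing the coefficients of $L$ to lie in $\mathcal K$. Indeed, give the nonlocal variables of each $v_\alpha$ generic constant values. An annihilating operator of order at most $s$ exists exactly when the resulting vectors $(v_\alpha,Dv_\alpha,\dots,D^sv_\alpha)$ have rank at most $s$. This condition is the vanishing of minors that belong to $K$.

For each $\alpha$ we build a covering $\mathcal K_\alpha$ of $\mathcal K$. Add the nonlocal variables of $v_\alpha$, and one new variable $\dot w$ for each potential $w$ of $\mathcal K$. Define a derivation $X:\mathcal K\to\mathcal K_\alpha$ by

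$$Xx=Xt=0,\qquad Xu_i=D^iv_\alpha,\qquad Xw=\dot w.$$

Put $D\dot w=X(Dw)$ and $D_t\dot w=X(D_tw)$. These equations are compatible, and $X$ commutes with $D$ and $D_t$.

Let $q_\alpha$ be the value of $\omega$ on $X$. Then

$$Xf=f'(q_\alpha),\qquad D_tq_\alpha=Aq_\alpha,\qquad v_\alpha=u'(q_\alpha).$$

Consider the $\mathcal K$-module $\mathcal P=\prod_\alpha\mathcal K_\alpha$ and its element $q=(q_\alpha)$. All formulas below are read componentwise.

No nonzero $a\in\mathcal K[D]$ annihilates $q$. Otherwise we could choose $L\ne0$ with $Lu'=ba$, and $L$ would annihilate every $v_\alpha$. Thus §2.1 applies with $e=q$. For $\mu$ depending on $q$ write $\langle\mu\rangle=[\mu]\omega$. The map $\langle\cdot\rangle$ commutes with $D$ and $D_t$, kills torsion, and sends $Xf$ to $df$.

The Lie derivative $\mathcal L(h\,df)=X(h)\,df+h\,d(Xf)$ also commutes with $D$ and $D_t$. Define $S$ as the symbol of the form $\mathcal L\omega$, in the sense of §2.3. Applying $\mathcal L$ to $df=f'\omega$ and to $D_t\omega=A\omega$ gives

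$$(Xf)'=X(f')+f'S\quad(f\in\mathcal K),\qquad \delta S=X(A). \tag{5.1}$$

Writing $\omega=\sum h_i\,df_i$, we find

$$S-q'=\sum_i\big(X(h_i)f_i'-X(f_i)h_i'\big). \tag{5.2}$$

The right side is a differential operator of bounded order. By Proposition 6 the order of $S$ is therefore bounded uniformly in $\alpha$, and we may regard its coefficients as elements of $\mathcal P$.

By (3.1), (5.1) and descending induction, these coefficients depend on $q$. Applying $\langle\cdot\rangle$ to $\delta S=X(A)$ gives (3.3). Hence

$$\langle S\rangle=Y. \tag{5.3}$$

The formal forms $\langle\mu\rangle$ make up a submodule containing $\Omega(\mathcal K)$ and $y_j$. By Proposition 3 it contains every $\xi_r$. Choose $\theta_r\in\mathcal P$ with $\langle\theta_r\rangle=\xi_r$. Then

$$D\theta_r=\gamma_rq+\tau_r,\qquad \tau_r\ \text{a torsion element}. \tag{5.4}$$

Thus the family preserves each density $D_t^r\rho_j$, up to total derivatives and torsion. Differentiating this fact twice gives the following statement, which is proved in the Appendix.

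**Proposition 7.** *There is a number $c$, independent of $r$, such that all coefficients of $X(H_r)+H_rS+S^\dagger H_r$ at powers of $D$ greater than $c$ are torsion elements of $\mathcal P$.*

### 5.2. Proof of the Theorem and the Corollary

Apply $\langle\cdot\rangle$ to Proposition 7. By (5.3),

$$dH_r+H_rY+Y^\dagger H_r=O(D^c).$$

Reducing modulo $\Omega(\mathcal K)$ gives

$$H_r\Xi+\Xi^\dagger H_r=O(D^c)\qquad\text{for all }r. \tag{5.5}$$

By Proposition 4, two of the Hessians, $H$ and $\tilde H$, have different orders, both greater than $c+\ell$.

If $j=0$, the leading coefficient of $H\Xi+\Xi^\dagger H$ is $2h\xi_0\neq0$, where $h$ is the leading coefficient of $H$. This contradicts (5.5).

If $j\ne0$, put $R=H^{-1}\tilde H$, a series of order $n\ne0$. Then

$$[\Xi,R]=H^{-1}(H\Xi+\Xi^\dagger H)R-H^{-1}(\tilde H\Xi+\Xi^\dagger\tilde H)=O(D^{n-\ell}),$$

which contradicts Proposition 5. So (3.4) is false, and (1.6) holds.

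Take the least $p$ in (1.6). If $p=0$, then $w_j$ can be found in $\mathcal K$. Otherwise the column $\varrho=(\rho_j,\dots,D_t^{p-1}\rho_j)^T$ satisfies $D_t\varrho\equiv C(t)\varrho$ modulo $D\mathcal K$, for a matrix $C(t)$. Let $M(t)$ be an invertible solution of $\dot M=-MC$. The entries of $M\varrho$ are independent conserved densities. Add the column $\hat w$ of their potentials, and take for $w_j$ the first entry of $M^{-1}\hat w$.

By induction every $w_j$ is found in this way. The relation $R\psi=\lambda\psi$ now defines a series $R=\rho_{-1}^{-1}D+\cdots$, each coefficient of which involves finitely many $\rho_i$. Since $(D_t(R)-[F_*,R])\psi=0$, it is a formal recursion operator. The Theorem is proved.

If (1.6) fails for some $j$, the family of all nonlocal symmetries is degenerate. The operators annihilating it form a nonzero left ideal $K[D]L_0$. Applying $D_t$ to $L_0v_\alpha=0$ shows that $D_t(L_0)+L_0F_*$ belongs to this ideal. So $L_0v=0$ is an invariant manifold. On a manifold (1.3) the variables $v,\dots,v_{m-1}$ are independent, and hence $m\le\operatorname{ord}L_0$. This proves the Corollary.

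## 6. Applications and examples

### 6.1. Local conservation laws for the KdV type equations

**Proposition 8.** *Let $F$ be independent of $x,t$ and holomorphic at the origin, with $F(0)=0$ and $F_k(0)\neq0$. Assume that its linear part contains only derivatives of odd order and that its quadratic part is a total derivative. If (1.1) has a nondegenerate family of nonlocal symmetries near the origin, then all canonical densities are local conserved densities.*

*Proof.* Suppose that $D_t\rho_i=D\sigma_i$ for $i<j$, with $\sigma_i$ local, independent of $x,t$ and holomorphic at the origin. We can choose the $w_i$ in a potential extension so that $D_tw_i=\sigma_i$. Then $\rho_j$ is a local function of the same kind.

By the Theorem, $\rho_j$ has a potential in a covering of $K$. Apply Proposition 2 with $\mathcal K=K$. Since nothing depends on $t$, the densities $D_t^r\rho_j$ span a finite-dimensional $D_t$-invariant space $V$ over $\mathbb C$, modulo total derivatives and constants.

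Let $V_n\subset V$ consist of the classes whose Taylor series start in degree at least $n$. We use the symbolic representation of [19]. Densities of degree $n$ modulo total derivatives correspond to symmetric polynomials on the hyperplane $\kappa_1+\dots+\kappa_n=0$. On $V_n/V_{n+1}$ the operator $D_t$ acts as multiplication by

$$a(\kappa_1)+\dots+a(\kappa_n),\qquad a(\kappa)=\sum_iF_i(0)\kappa^i.$$

For $n\ge3$ this polynomial is not constant on the hyperplane, so it has no nonzero finite-dimensional invariant subspace. Hence $V_n=V_{n+1}$ for $n\ge3$, and $V_3=0$ by analyticity.

On the other hand, $a(\kappa)+a(-\kappa)=0$, and $D_tu=F$ starts in degree at least three modulo total derivatives. Therefore $D_tV\subset V_3=0$. Since $D_t\rho_j$ vanishes at the origin, the homotopy formula gives $D_t\rho_j=D\sigma_j$ with $\sigma_j$ of the required kind. ∎

The hypotheses on $F$ hold for all the continuous evolutionary examples of [1]. Equations $u_t=u_3+f(x,u,u_1,u_2)$ satisfying the local canonical conditions are classified, up to point transformations, by the Svinolupov–Sokolov list [16, Theorem 1]. Thus, among equations of this form that meet the hypotheses of Proposition 8, the algorithm of [1] can produce a nondegenerate pair only for members of that list.

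### 6.2. Generalized KdV equation

**Example 1.** For $u_t=u_3+f(u)u_1$ we have $w_{-1}=x$, $w_0=0$ and $\rho_1=-f/3$. Dropping the factor $-1/3$, we get $\gamma_0=f_u$ and

$$\gamma_{r+1}=(D_t-D^3-fD)\gamma_r.$$

Hence

$$H_{r+1}=D_t(H_r)+F_*^\dagger H_r+H_rF_*-f_u\,D(\gamma_r),$$

and by induction

$$H_r=(-3)^rD^r(f_{uu})\,D^{2r}+\cdots.$$

If $f_{uuu}\ne0$, these operators have different orders, so (1.6) fails for $j=1$. All invariant manifolds of the linearization, whatever their order, nonlinearity or parameters, then lie in one linear manifold.

If $f_{uuu}=0$, the equation is linear or is equivalent to the KdV or modified KdV equation. Its higher symmetries form a nondegenerate family. So a nondegenerate family exists if and only if $f_{uuu}=0$.

### 6.3. An equation that requires the potentials

**Example 2.** The following linearizable equation goes back to [12, 20]:

$$u_t=u^2u_2-2x^2u_1+6xu. \tag{6.1}$$

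Here $\rho_{-1}=1/u$, and

$$D_t\frac1u=-D\Big(u_1+\frac{2x^2}u\Big)-\frac{2x}u,\qquad D_t\frac xu=D\Big(u-xu_1-\frac{2x^3}u\Big).$$

Thus (1.6) holds with $p=2$, but $c(t)/u$ is not conserved for any $c\neq0$. The first classical condition fails, and (6.1) has no formal recursion operator of nonzero order with local coefficients [11].

Nevertheless (6.1) has linear invariant manifolds of every order. Let $\phi(y,t)$ solve $\phi_t=\phi_{yy}$, and put

$$z=\phi_y/\phi,\qquad x=z_y,\qquad u=x_y.$$

Then $u(x,t)$ solves (6.1), $\partial_y=uD$, and $z$ is the potential of the density $x/u$.

Varying $\phi$ by $\partial_y^n\phi$ changes $\log\phi$ by the Bell polynomial $B_n=(uD+z)^n(1)$. At fixed $x$, the function $u$ changes by

$$v^{(n)}=\partial_y^3B_n-u_1\partial_y^2B_n=u^2D^2(uDB_n).$$

These are nonlocal symmetries, with $v^{(1)}=0$ and $v^{(n)}=u^nu_n+\cdots$ for $n\ge2$. They satisfy $\partial v^{(n)}/\partial z=nv^{(n-1)}$.

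The span of $v^{(2)},\dots,v^{(m+1)}$ is therefore invariant under $\partial/\partial z$, which commutes with $D$. So the monic operator of order $m$ annihilating this span has coefficients free of $z$. It defines a linear invariant manifold of order $m$. Hence the potentials cannot be removed from the Theorem.

## Conclusions

For scalar evolution equations the algorithm of [1] is a rigorous test for the canonical integrability conditions with potentials. Any nondegenerate output implies all of them, whether it is a pair with a spectral parameter, a sequence of manifolds of growing order or a single nonlinear manifold. Conversely, one failed condition confines every possible output to a fixed linear equation of finite order. The same statement extends the theorem of Ibragimov and Shabat from local symmetries of high order to nonlocal symmetries in arbitrary finite-dimensional coverings.

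We have not proved that the conditions (1.6) are sufficient for the existence of a Lax pair, and we give no explicit bound for the order of $L_0$. Hyperbolic and discrete equations are not covered. In particular, the conjecture of [1] on reductions of the Laplace cascade is not addressed here.

## Appendix. How to differentiate the relation (5.4)

We prove Proposition 7. Fix $r$ and write $\varrho=D_t^r\rho_j$, $\gamma=\gamma_r$, $H=H_r$, $\theta=\theta_r$, $\tau=\tau_r$. The derivations $\partial_b$ and functions $g_b$ are those of (2.3) for the covering $\mathcal K_\alpha$. "Bounded" means bounded above independently of $r$ and $\alpha$.

We need two remarks. If $a\mu=hq$, with $a=\sum a_iD^i\ne0$ and $h=\sum h_iD^i$ in $\mathcal K[D]$, then

$$\mu'=a^{-1}\Big(hq'+\sum_i(D^iq)h_i'-\sum_i(D^i\mu)a_i'\Big). \tag{A.1}$$

(i) For a fixed $\mu$ depending on $q$, the order of $\mu'$ is bounded. This follows from (A.1) and Proposition 6.

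(ii) If $\mu$ is torsion, we can take $h=0$. Then the coefficients of $\mu'$ lie in $\mathcal K[D]\mu$, so they are torsion. Moreover $a\,\partial_b\mu=0$, so $(\partial_b\mu)'$ is obtained by applying $\partial_b$ to the coefficients of $\mu'$.

Write $\varrho'=\gamma+D\circ B$, with $B$ a differential operator. By (5.4),

$$X\varrho=\gamma q+D(Bq)=D(\theta+Bq)-\tau.$$

Take the Fréchet derivative and use (5.1). This gives

$$X\gamma+\gamma S+\tau'=D\circ Z,\qquad Z=(\theta+Bq)'-X(B)-BS.$$

By (5.2), $(Bq)'-BS$ is a differential operator. Hence $\operatorname{res}Z=\operatorname{res}\theta'$.

Apply the map $W\mapsto(W_+)^\dagger(1)$, which sends $D\circ Z$ to $\operatorname{res}Z$. Using (2.3) we obtain

$$X\gamma+(S_+)^\dagger(\gamma)+\hat\tau=\sum_bg_b\,\partial_b\theta, \tag{A.2}$$

where $\hat\tau=(\tau'_+)^\dagger(1)$ is torsion by (ii).

Write $(S_+)^\dagger=\sum s_iD^i$. The finitely many $s_i$ depend on $q$ and are the same for all $r$. The Fréchet derivative of (A.2) is

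$$X(H)+HS+(S_+)^\dagger H+\sum_i(D^i\gamma)s_i'+\hat\tau'=\sum_bg_b(\partial_b\theta)'+\sum_b(\partial_b\theta)g_b'. \tag{A.3}$$

Applying $\partial_b$ to (5.4) gives $D\partial_b\theta=\gamma\,\partial_bq+\partial_b\tau$. Therefore

$$(\partial_b\theta)'=D^{-1}\big((\partial_bq)H+\gamma(\partial_bq)'+(\partial_b\tau)'\big).$$

By (5.2) and (2.3), $S_-=\sum_b(\partial_bq)D^{-1}g_b$. Hence

$$\sum_bg_bD^{-1}(\partial_bq)=-(S_-)^\dagger.$$

Substituting these formulas into (A.3), we arrive at

$$\begin{aligned}X(H)+HS+S^\dagger H={}&\sum_bg_bD^{-1}\gamma(\partial_bq)'+\sum_b(\partial_b\theta)g_b'-\sum_i(D^i\gamma)s_i'\\&+\sum_bg_bD^{-1}(\partial_b\tau)'-\hat\tau'.\end{aligned} \tag{A.4}$$

The functions $\partial_bq$ solve $D_tq=Aq$, and the $g_b$ solve the adjoint equation. By Proposition 6 and (i), the three sums in the first line of (A.4) have bounded order.

By (ii), the coefficients of $\hat\tau'$ are torsion. Also by (ii), each coefficient of $\sum_bg_bD^{-1}(\partial_b\tau)'$ has the form

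$$\sum_bg_b\,\partial_b\mu=\operatorname{res}\mu',$$

where $\mu$ is a coefficient of $D^{-1}\tau'$. Such a $\mu$ is torsion, and hence so is $\operatorname{res}\mu'$. Thus the second line of (A.4) has only torsion coefficients. Proposition 7 is proved.

## References

[1] Habibullin I T, Khakimova A R and Poptsova M N 2016 On a method for constructing the Lax pairs for nonlinear integrable equations *J. Phys. A: Math. Theor.* **49** 035202

[2] Habibullin I T and Khakimova A R 2017 On a method for constructing the Lax pairs for integrable models via a quadratic ansatz *J. Phys. A: Math. Theor.* **50** 305206

[3] Habibullin I T and Khakimova A R 2018 A direct algorithm for constructing recursion operators and Lax pairs for integrable models *Theor. Math. Phys.* **196** 1200

[4] Khakimova A R 2018 On description of generalized invariant manifolds for nonlinear equations *Ufa Math. J.* **10**(3) 106

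[5] Habibullin I T, Khakimova A R and Smirnov A O 2021 Generalized invariant manifolds for integrable equations and their applications *Ufa Math. J.* **13**(2) 135

[6] Zhang Z-Y 2018 An upper order bound of the invariant manifold in Lax pairs of a nonlinear evolution partial differential equation, arXiv:1811.05128

[7] Habibullin I T, Faizulina K I and Khakimova A R 2023 Laplace transformations and sine-Gordon type integrable PDE, arXiv:2305.17996

[8] Faizulina K I and Khakimova A R 2024 Reduction of the Laplace sequence and sine-Gordon type equations, arXiv:2406.19837

[9] Kuznetsova M 2026 Linear reductions of Laplace sequences and Lax pairs for semi-discrete equations, arXiv:2612.24769

[10] Ibragimov N Kh and Shabat A B 1980 Evolutionary equations with nontrivial Lie–Bäcklund group *Funct. Anal. Appl.* **14** 19

[11] Mikhailov A V, Shabat A B and Sokolov V V 1991 The symmetry approach to classification of integrable equations, in *What is Integrability?* ed V E Zakharov (Berlin: Springer) p 115

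[12] Svinolupov S I and Sokolov V V 1990 Weak nonlocalities in evolution equations *Math. Notes* **48** 1234

[13] Sergyeyev A 2000 On recursion operators and nonlocal symmetries of evolution equations, arXiv:nlin/0012011

[14] Krasil'shchik I S and Vinogradov A M 1989 Nonlocal trends in the geometry of differential equations *Acta Appl. Math.* **15** 161

[15] Chen H H, Lee Y C and Liu C S 1979 Integrability of nonlinear Hamiltonian systems by inverse scattering method *Phys. Scr.* **20** 490

[16] Meshkov A G and Sokolov V V 2013 Integrable evolution equations with constant separant, arXiv:1302.6010

[17] Aranda-Bricaire E, Moog C H and Pomet J-B 1995 A linear algebraic framework for dynamic feedback linearization *IEEE Trans. Autom. Control* **40** 127

[18] Marvan M 1993 On zero-curvature representations of partial differential equations, in *Differential Geometry and Its Applications* (Opava: Silesian University) p 103

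[19] Gel'fand I M and Dikii L A 1975 Asymptotic behaviour of the resolvent of Sturm–Liouville equations and the algebra of the Korteweg–de Vries equations *Russ. Math. Surv.* **30**(5) 77

[20] Sokolov V V, Svinolupov S I and Wolf T 1992 On linearizable evolution equations of second order *Phys. Lett. A* **163** 415
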